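\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[theo]{Remark}

\newcommand{\cart}{\mathbin{\square}}
\newcommand{\pish}{\pi_{\mathrm{short}}}

\title{The Short Repetition Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lov\'asz Local Lemma and the entropy compression method show that a graph of maximum degree $\Delta$ has a non-repetitive coloring with $O(\Delta^2)$ colors. For the edges of a complete graph an algebraic construction does much better and uses only linearly many colors. We show that no linear bound is possible for the vertices of the rook's graph $K_n\cart K_n$ or of the line graph of $K_n$. Both graphs need at least $n\cdot 2^{(1-o(1))\sqrt{\log_2 n}}$ colors, even if only repetitions on at most twelve vertices are forbidden. A bound of the same shape holds for the line graph of every dense graph. All these results follow from one lemma about colored arrays.
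\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that the squares of an $n\times n$ chessboard are colored, and a rook moves around the board without landing on any square twice. How many colors are needed to make sure that it never reads the same sequence of colors twice in a row?

Formally, a \emph{repetition} in a vertex-colored graph is a path $u_1\ldots u_tv_1\ldots v_t$ in which $u_i$ and $v_i$ have the same color for every $i$. A coloring without repetitions is \emph{non-repetitive}, and $\pi(G)$ is the least number of colors in a non-repetitive coloring of $G$. Our question asks for $\pi(K_n\cart K_n)$, where the \emph{rook's graph} $K_n\cart K_n$ is the line graph $L(K_{n,n})$. We refer to Wood's survey \cite{Wood} for background.

General upper bounds on $\pi(G)$ come from the Lov\'asz Local Lemma and its relatives. Alon \emph{et al.}\ \cite{AGHR} used the Local Lemma to prove a bound that is quadratic in the maximum degree, and entropy compression later reduced the constant to $1$.

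\begin{theo}[Dujmovi\'c \emph{et al.}\ \cite{DJKW}]\label{theo:upper}
Every graph $G$ of maximum degree $\Delta$ satisfies $\pi(G)\le(1+o(1))\Delta^2$.
\end{theo}

Gon\c{c}alves \emph{et al.}\ \cite{GMP} improved the error term, and Bernshteyn \cite{LAL} derived their bound from the Local Action Lemma. Random graphs show that the exponent $2$ cannot be lowered in general \cite{AGHR}.

For structured graphs these methods can be far from the truth. For instance, Alon \emph{et al.}\ \cite{AGHR} colored the \emph{edges} of $K_n$ with fewer than $2n$ colors so that no path of $K_n$ is colored repetitively. The closely related vertex coloring problems for $L(K_n)$ and $L(K_{n,n})$ are much less understood. Here Theorem~\ref{theo:upper} allows more colors than there are vertices, and the only lower bounds that we know of in the literature are linear in $n$.

The closest earlier work concerns repetitions on at most four vertices. Colorings of $L(G)$ that avoid these are the \emph{star edge colorings} of $G$. Dvo\v{r}\'ak, Mohar, and \v{S}\'amal \cite{DMS} used progression-free sets of Behrend type \cite{Behrend} to construct star edge colorings of $K_n$ with $n\cdot2^{O(\sqrt{\log n})}$ colors. They proved a linear lower bound and asked whether linearly many colors suffice.

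We prove that linearly many colors do not suffice once repetitions on up to twelve vertices are forbidden, and that a factor of Behrend type then appears in the \emph{lower} bound. Call a repetition \emph{short} if it has at most $12$ vertices, and let $\pish(G)\le\pi(G)$ be the least number of colors needed to avoid short repetitions.

\begin{theo}\label{theo:rook}
For all sufficiently large $n$,
\[
\pi(K_n\cart K_n)\ \ge\ \pish(K_n\cart K_n)\ \ge\ \frac{n\cdot 2^{\sqrt{\log_2 n}}}{32\log_2 n}.
\]
\end{theo}

This falls short of a full answer to the opening question, since the order of growth of $\pi(K_n\cart K_n)$ remains undetermined. We also do not settle the question from \cite{DMS}, and our method says nothing about the acyclic edge coloring conjecture discussed in \cite{LAL}.

Section~\ref{sec:lemma} states the lemma behind Theorem~\ref{theo:rook}, and Section~\ref{sec:proof} proves it. The last step of that proof is an instance of dependent random choice (see \cite{FS}). In Section~\ref{sec:appl} we apply the lemma to rook's graphs and to the line graphs of complete graphs and of arbitrary dense graphs. We finish by showing which repetitions a polynomial improvement would have to use.

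\section{The Short Repetition Lemma}\label{sec:lemma}

All graphs are finite and simple. Let $B$ be a bipartite graph with non-empty parts $X$ and $Z$. We view $B$ as a partially filled array. The elements of $X$ are its \emph{rows}, the elements of $Z$ are its \emph{columns}, and the edges $xz$ are its \emph{cells}. A path in $L(B)$ is then a sequence of distinct cells in which any two consecutive cells share a row or a column.

Let $f\colon E(B)\to C$ be a coloring of the cells. For a row $x$, let $Z(x)$ be the set of columns adjacent to $x$, and let
\[
C(x):=\{f(xz)\,:\,z\in Z(x)\}
\]
be the set of colors in that row. If there are no short repetitions, then in particular no color occurs twice in a row or twice in a column. In that case $|C(x)|=|Z(x)|$, and for $\alpha\in C(x)$ we write $x[\alpha]$ for the unique cell of color $\alpha$ in row $x$.

When there are few colors, every large set of rows contains two rows with many colors in common. The lemma says that avoiding short repetitions has the opposite effect.

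\begin{theo}[Short Repetition Lemma]\label{theo:main}
Suppose that $n\ge2$, that $|X|$, $|Z|\le n$, and that every row of $B$ has exactly $d\ge1$ cells. Let $f\colon E(B)\to C$ be a coloring of $L(B)$ without short repetitions, and put $r:=|C|/d\ge 1$. Let $0<\rho\le1$ and $0<\varepsilon\le1/16$ satisfy
\begin{equation}\label{eq:large}
\varepsilon d\cdot\min\Bigl\{\rho,\frac1{2r}\Bigr\}\ \ge\ 100\ln n.
\end{equation}
Call two distinct rows $x$, $y$ \emph{close} if
\[
|Z(x)\cap Z(y)|\ge\rho d\qquad\text{and}\qquad|C(x)\cap C(y)|\ge\frac d{2r}.
\]
Define
\[
\eta:=\frac{(1-8\varepsilon)\rho}{2},\qquad p:=\Bigl\lceil\frac{12\,rn\ln n}{\varepsilon d}\Bigr\rceil .
\]
If $j$ is a positive integer such that
\begin{equation}\label{eq:j}
4p\,(1-\eta)^j\le1,
\end{equation}
then there is a set of at least $|X|/(2r^j)$ rows no two of which are close.
\end{theo}

In the applications $j$ has order $\log r$, up to lower order terms. The lemma then forces $r^{O(\log r)}\ge n$, which is where the square root in Theorem~\ref{theo:rook} comes from.

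\section{Proof of the Short Repetition Lemma}\label{sec:proof}

We will attach to each row a short list of sets of colors, each noticeably smaller than the row itself. The common colors of any two close rows will lie inside a set from one of their two lists. We begin by reserving some colors and some columns.

\begin{lemma}\label{lemma:reserve}
There are a partition $C=P_0\cup P_1\cup P_2$ and a set $W\subseteq Z$ with $|W|\le p$ such that the following hold for every ordered pair $(x,y)$ of close rows.
\begin{enumerate}
\item[(a)] For each $i\in\{1,2\}$ there is $w\in W\cap Z(y)$ with $f(yw)\in C(x)\cap P_i$.
\item[(b)] At least $2\eta d$ columns $z\in Z(x)\cap Z(y)$ satisfy $f(xz)\in P_0$ and $f(yz)\in P_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Chernoff bounds: a binomial random variable $S$ with mean $\mu$ satisfies $\Pr(S\le\mu/2)\le e^{-\mu/8}$ and $\Pr(S\ge2\mu)\le e^{-\mu/3}$.

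Put each color independently into $P_0$, $P_1$, $P_2$ with probabilities $1-2\varepsilon$, $\varepsilon$, $\varepsilon$. Fix an ordered pair $(x,y)$ of close rows. For $i\in\{1,2\}$ the variable $|C(x)\cap C(y)\cap P_i|$ is binomial with mean at least $\varepsilon d/(2r)\ge100\ln n$. Hence the inequality
\begin{equation}\label{eq:many}
|C(x)\cap C(y)\cap P_i|\ \ge\ \frac{\varepsilon d}{4r}
\end{equation}
fails with probability at most $n^{-12}$. Next, let $M:=Z(x)\cap Z(y)$. The colors in row $x$ are distinct, so the number of $z\in M$ with $f(xz)\notin P_0$ is binomial with mean $2\varepsilon|M|\ge200\ln n$. Hence the inequality
\begin{equation}\label{eq:few}
|\{z\in M\,:\,f(xz)\notin P_0\}|\ \le\ 4\varepsilon|M|
\end{equation}
also fails with probability at most $n^{-12}$. Since $3n^2\cdot n^{-12}<1$, we can fix a partition for which \eqref{eq:many} and \eqref{eq:few} hold for all ordered pairs of close rows.

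Applying \eqref{eq:few} to both $(x,y)$ and $(y,x)$ leaves at least $(1-8\varepsilon)|M|\ge2\eta d$ columns as required in (b).

To obtain (a), let $W$ consist of $p$ independent uniformly random columns. For given $(x,y)$ and $i$, inequality \eqref{eq:many} provides at least $\varepsilon d/(4r)$ suitable columns $w$. The probability that $W$ misses all of them is at most
\[
\exp\Bigl(-\frac{p\,\varepsilon d}{4rn}\Bigr)\le n^{-3}.
\]
There are at most $2n(n-1)<n^3$ choices of $(x,y)$ and $i$, so some $W$ works for all of them.
\end{proof}

Fix $P_0$, $P_1$, $P_2$, and $W$ as in Lemma~\ref{lemma:reserve}.

\begin{defn}
For a row $x$, a column $w\in W$, and $i\in\{1,2\}$, let
\begin{align*}
Y_i(x,w)&:=\{y\in X\setminus\{x\}\,:\,w\in Z(y)\text{ and }f(yw)\in C(x)\cap P_i\},\\
K_i(x,w)&:=C(x)\cap\bigcup_{y\in Y_i(x,w)}C(y).
\end{align*}
The sets $K_i(x,w)$ are the \emph{containers} of $x$. A container is \emph{small} if it has at most $(1-\eta)d$ elements.
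\end{defn}

Each row has at most $2p$ containers. The next lemma is the heart of the argument. While one half of a repetition travels from one row to another, the other half stays in a single row and copies the colors.

\begin{lemma}\label{lemma:key}
Suppose that $y\in Y_1(x,w)$ and $x\in Y_2(y,w')$. Then there is no column $z\in Z(x)\cap Z(y)$ such that
\[
f(xz)\in K_1(x,w)\cap P_0\qquad\text{and}\qquad f(yz)\in K_2(y,w')\cap P_0 .
\]
\end{lemma}

\begin{proof}
Suppose that $z$ is such a column, and let $\alpha:=f(xz)$ and $\alpha':=f(yz)$. By the definition of containers, there are rows $y'\in Y_1(x,w)$ and $x'\in Y_2(y,w')$ with $\alpha\in C(y')$ and $\alpha'\in C(x')$. The definition of the sets $Y_i$ gives
\begin{equation}\label{eq:rows}
x\ne y,\qquad x\ne y',\qquad x'\ne y .
\end{equation}
Put
\[
\beta:=f(yw),\qquad\gamma:=f(y'w),\qquad\beta':=f(xw'),\qquad\gamma':=f(x'w').
\]
Then $\beta$, $\gamma\in C(x)\cap P_1$ and $\beta'$, $\gamma'\in C(y)\cap P_2$. So all the cells in the following table exist, and $u_k$ has the same color as $v_k$ for every $k$.
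\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccc}
k&1&2&3&4&5&6\\ \hline
\text{color}&\alpha'&\gamma'&\beta'&\beta&\gamma&\alpha\\
u_k&x'[\alpha']&x'w'&xw'&x[\beta]&x[\gamma]&xz\\
v_k&yz&y[\gamma']&y[\beta']&yw&y'w&y'[\alpha]
\end{array}
\]

Assume first that $x'\ne x$ and $y'\ne y$. Any two consecutive cells of the sequence $u_1\ldots u_6v_1\ldots v_6$ share a row or a column:
\begin{itemize}
\item $u_1,u_2$ lie in row $x'$, and $u_2,u_3$ lie in column $w'$;
\item $u_3,u_4,u_5,u_6$ lie in row $x$, and $u_6,v_1$ lie in column $z$;
\item $v_1,v_2,v_3,v_4$ lie in row $y$, and $v_4,v_5$ lie in column $w$;
\item $v_5,v_6$ lie in row $y'$.
\end{itemize}
The six colors are distinct. Indeed, the pairs $\{\alpha,\alpha'\}$, $\{\beta,\gamma\}$, $\{\beta',\gamma'\}$ lie in $P_0$, $P_1$, $P_2$ respectively, and each pair consists of the colors of two different cells in one column. Moreover, $u_k$ and $v_k$ lie in different rows by \eqref{eq:rows}. Thus the twelve cells are distinct, and they form a short repetition.

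In the remaining cases we shorten the table. If $x'=x$, delete the entries with $k=2,3$; note that $u_1$ then lies in row $x$. If $y'=y$, delete the entries with $k=4,5$; note that $v_6$ then lies in row $y$. After either or both of these deletions, consecutive cells still share a row or a column, and the remaining cells are distinct for the same reasons as before. We get a repetition on $8$ or $4$ vertices. In every case this contradicts the choice of $f$.
\end{proof}

\begin{lemma}\label{lemma:container}
If $x$ and $y$ are close, then $C(x)\cap C(y)$ is contained in a small container of $x$ or in a small container of $y$.
\end{lemma}

\begin{proof}
Lemma~\ref{lemma:reserve}(a), applied to $(x,y)$ with $i=1$ and to $(y,x)$ with $i=2$, gives $w$, $w'\in W$ such that $y\in Y_1(x,w)$ and $x\in Y_2(y,w')$. Both $K_1(x,w)$ and $K_2(y,w')$ then contain $C(x)\cap C(y)$.

Consider the at least $2\eta d$ columns $z$ given by Lemma~\ref{lemma:reserve}(b). By Lemma~\ref{lemma:key}, each of them satisfies $f(xz)\notin K_1(x,w)$ or $f(yz)\notin K_2(y,w')$. One of these two alternatives holds for at least $\eta d$ columns. The $d$ colors in a row are distinct, so the corresponding container is small.
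\end{proof}

We can now finish the proof of Theorem~\ref{theo:main}. Choose colors $\alpha_1$, \ldots, $\alpha_j\in C$ independently and uniformly at random, and let $A:=\{\alpha_1,\ldots,\alpha_j\}$. Let $X'$ be the set of rows $x$ such that $A\subseteq C(x)$ but $A$ is not contained in any small container of $x$. Since $|C|=rd$, for every row $x$ we have
\[
\Pr(x\in X')\ \ge\ \frac1{r^j}-2p\Bigl(\frac{1-\eta}{r}\Bigr)^j\ \ge\ \frac1{2r^j},
\]
where the second inequality is \eqref{eq:j}. Hence $|X'|\ge|X|/(2r^j)$ for some choice of the colors.

If two rows $x$, $y\in X'$ were close, then by Lemma~\ref{lemma:container} the set $A\subseteq C(x)\cap C(y)$ would lie in a small container of $x$ or of $y$. The definition of $X'$ excludes this, so Theorem~\ref{theo:main} is proved.\qed

\section{Applications}\label{sec:appl}

To use the lemma we need an upper bound on the size of a set with no close pairs. It comes from the following standard estimate, a form of Corr\'adi's lemma.

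\begin{claim}\label{claim:corradi}
Let $S_1$, \ldots, $S_k$ be $d$-element subsets of a set $U$ with $|U|\le\lambda d$. If $|S_a\cap S_b|\le d/(2\lambda)$ for all $a\ne b$, then $k\le2\lambda$.
\end{claim}

\begin{proof}
Let $m(u)$ be the number of indices $a$ with $u\in S_a$. By the Cauchy--Schwarz inequality,
\[
\frac{(kd)^2}{\lambda d}\ \le\ \sum_{u\in U}m(u)^2\ =\ \sum_{a,b}|S_a\cap S_b|\ \le\ kd+\frac{k^2d}{2\lambda},
\]
which rearranges to $k\le2\lambda$.
\end{proof}

\subsection{Rook's graphs}

\begin{proof}[Proof of Theorem \ref{theo:rook}]
Take a coloring of $L(K_{n,n})$ with $rn$ colors and no short repetitions. Write $\ell:=\log_2n$ and $s:=\log_2r\ge0$. We may assume that $s\le\sqrt\ell$, since otherwise we are done.

Apply the Short Repetition Lemma to $B=K_{n,n}$ with $d=n$, $\rho=1$, and $\varepsilon=1/\ell$. For large $n$, condition \eqref{eq:large} holds, and
\[
p=\lceil12\,r\ell\ln n\rceil\le9r\ell^2,\qquad 1-\eta=\frac12\Bigl(1+\frac8\ell\Bigr).
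\]
Let $j:=\lceil\log_2(8p)\rceil$, so that $j\le s+2\log_2\ell+8$. Then $j=O(\sqrt\ell)$, and therefore $(1+8/\ell)^j\le2$ for large $n$. This gives \eqref{eq:j}.

We obtain at least $n/(2r^j)$ rows no two of which are close. Any two rows share all $n$ columns, so any two of these rows have fewer than $n/(2r)$ colors in common. By Claim~\ref{claim:corradi} with $\lambda=r$, there are at most $2r$ of them. Hence $n\le4r^{j+1}$. Taking logarithms,
\[
\ell\ \le\ 2+s\,(s+2\log_2\ell+9)\ \le\ (s+\log_2\ell+5)^2 .
\]
Thus $s\ge\sqrt\ell-\log_2\ell-5$, that is, $r\ge2^{\sqrt\ell}/(32\ell)$.
\end{proof}

Since $\pi(K_n)=n$, we get the following consequence for Cartesian products.

\begin{corl}
There is no constant $c$ such that $\pi(G\cart H)\le c\,(\pi(G)+\pi(H))$ for all graphs $G$ and $H$.
\end{corl}

\subsection{Line graphs of complete graphs}

Let $\pi'(G)$ be the least number of colors in an edge coloring of $G$ in which no path of $G$ is colored repetitively. The edges of a path in $G$ form a path in $L(G)$, so $\pi'(G)\le\pi(L(G))$. These two parameters need not have the same order of magnitude.

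\begin{theo}
We have $\pi(L(K_n))\ge\pish(L(K_n))\ge n\cdot2^{(1-o(1))\sqrt{\log_2n}}$. In particular,
\[
\frac{\pi(L(K_n))}{\pi'(K_n)}\longrightarrow\infty .
\]
\end{theo}

\begin{proof}
The graph $L(K_n)$ contains $K_m\cart K_m$ with $m=\lfloor n/2\rfloor$, so the first assertion follows from Theorem~\ref{theo:rook}.

For the second, recall the construction from \cite{AGHR}. Label the vertices of $K_n$ by distinct elements of $\mathbb F_2^k$, where $2^k<2n$, and color each edge by the sum of the labels of its ends. The colors along a repetitively colored path would add up to zero, so the two ends of the path would coincide. Hence $\pi'(K_n)<2n$.
\end{proof}

\subsection{Line graphs of dense graphs}

The argument does not depend on the symmetry of complete graphs.

\begin{theo}
For every $\delta>0$ there is $c>0$ such that the following holds for all sufficiently large $n$. If $G$ has $n$ vertices and at least $\delta n^2$ edges, then
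\[
\pi(L(G))\ \ge\ \pish(L(G))\ \ge\ n\,e^{c\sqrt{\ln n}} .
\]
\end{theo}

\begin{proof}
All implied constants in this proof depend only on $\delta$. Take a bipartite subgraph of $G$ with parts $X_0$ and $Z$ and at least $\delta n^2/2$ edges. Let $X$ be the set of vertices of $X_0$ whose degree in this subgraph is at least $\delta n/4$. The other vertices of $X_0$ meet at most $\delta n^2/4$ edges, so $|X|\ge\delta n/4$. Keep exactly $d:=\lceil\delta n/4\rceil$ edges at each vertex of $X$, and call the resulting bipartite graph $B$.

A coloring of $L(G)$ with $rd$ colors and no short repetitions restricts to such a coloring of $L(B)$. We may assume that $r\le\sqrt n$, since otherwise we are done. Apply the Short Repetition Lemma with $\rho=d/(2n)$ and $\varepsilon=1/16$. Condition \eqref{eq:large} holds for large $n$. We have $\eta=\rho/4\ge\delta/32$ and $p=O(r\ln n)$, so \eqref{eq:j} holds for
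\[
j:=\Bigl\lceil\frac{\ln(4p)}{\eta}\Bigr\rceil=O(\ln r+\ln\ln n).
\]
Let $X'$ be the resulting set of rows.

Color a pair of rows of $X'$ red if they share fewer than $\rho d$ columns, and blue otherwise. No two rows of $X'$ are close, so a blue pair has fewer than $d/(2r)$ colors in common. By Claim~\ref{claim:corradi}, a red clique has at most $a:=\lfloor2n/d\rfloor\le8/\delta$ vertices and a blue clique has at most $b:=\lfloor2r\rfloor$ vertices. The Erd\H{o}s--Szekeres bound $R(a+1,b+1)\le\binom{a+b}{a}$ on Ramsey numbers now gives
\[
\frac{\delta n}{8r^j}\ \le\ |X'|\ \le\ \binom{a+b}{a}\ \le\ (b+1)^a\ \le\ (3r)^{8/\delta}.
\]
Therefore $\ln n=O\bigl((\ln r+\ln\ln n)^2\bigr)$, and so $\ln r=\Omega(\sqrt{\ln n})$. Since $rd\ge r\delta n/4$, the theorem follows.
\end{proof}

\subsection{Aligned repetitions}

Call a repetition $u_1\ldots u_tv_1\ldots v_t$ in the rook's graph \emph{aligned} if, for each $k<t$, the steps $u_ku_{k+1}$ and $v_kv_{k+1}$ are either both within a row or both within a column. The repetitions on $8$ and $12$ vertices in Lemma~\ref{lemma:key} are not aligned. Our last result shows that aligned repetitions alone, of whatever length, cannot give a lower bound of the form $n^{1+c}$. The construction uses Behrend's spheres \cite{Behrend}, in the spirit of \cite{DMS}.

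\begin{theo}
The graph $K_n\cart K_n$ has a coloring with $n\cdot2^{O(\sqrt{\log n})}$ colors and no aligned repetitions.
\end{theo}

\begin{proof}
Let $D:=\lceil\sqrt{\log_2n}\,\rceil$ and $b:=\lceil n^{1/D}\rceil$. Index the rows by distinct points of $\{1,\ldots,b\}^D$, and do the same for the columns. Give the cell $(x,z)$ the color $(x-z,\|x\|^2,\|z\|^2)$. The number of colors is at most $(2b)^D(Db^2)^2=n\cdot2^{O(\sqrt{\log n})}$.

Suppose that $u_1\ldots u_tv_1\ldots v_t$ is an aligned repetition. The cells $u_k$ and $v_k$ are distinct and have the same color, so $v_k=u_k+(h_k,h_k)$ for some $h_k\ne0$. At each step both halves keep their rows or both keep their columns. Hence $h_k=h$ does not depend on $k$.

If $a$ is the row or the column of some $u_k$, then $\|a+h\|=\|a\|$. This gives
\[
\langle a,h\rangle=-\tfrac12\|h\|^2<0\qquad\text{and}\qquad\langle a+h,h\rangle=\tfrac12\|h\|^2>0 .
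\]
So the row and the column of $u_t$ have negative inner product with $h$, while those of $v_1$ have positive inner product with $h$. Thus $u_t$ and $v_1$ are not adjacent, a contradiction.
\end{proof}

\begin{remk}
We do not know whether $\pi(K_n\cart K_n)\ge n^{1+c}$ for some fixed $c>0$ and all large $n$.
\end{remk}

\end{document}
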